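\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Totally symmetric sets of matrices via Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

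\begin{document}

\begin{abstract}
Caplinger and Salter proved that a totally symmetric set of complex $n\times n$ matrices has at most $n+1$ elements, and at most $n$ if the matrices commute. They also classified the sets attaining these bounds, and the irreducible commutative sets. We give short proofs of all three theorems. The bounds come from counting composition factors under the group that permutes the matrices, and the extremal sets are read off from the case of equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n\ge1$, and let $\Sigma_k$ be the symmetric group on $[k]=\{1,\dots,k\}$. A set $\A=\{A_1,\dots,A_k\}$ of $k$ distinct endomorphisms of $V$ is \emph{totally symmetric} if there is a function $\rho:\Sigma_k\to\GL(V)$ with
\[
\rho(\sigma)A_i\rho(\sigma)^{-1}=A_{\sigma(i)}\qquad(\sigma\in\Sigma_k,\ i\in[k]).
\]
Such a \emph{realization map} $\rho$ need not be a homomorphism. The set is \emph{commutative} if its elements commute, and two sets are \emph{isomorphic} if they are simultaneously conjugate. Total symmetry originates with Kordek--Margalit \cite{KM}, who used it to constrain homomorphisms of braid groups.

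In this paper we give new proofs of the three main theorems of Caplinger--Salter \cite{CS}. The first bounds the cardinality.

\begin{maintheorem}\label{thm:A}
If $\A\subset\End(\C^n)$ is totally symmetric of cardinality $k$, then $k\le n+1$. If $\A$ is also commutative, then $k\le n$.
\end{maintheorem}

The second describes the cases of equality. The constructions it names are recalled in Example \ref{ex:standard} and Section \ref{sec:examples}.

\begin{maintheorem}\label{thm:B}
Let $\A\subset\End(\C^n)$ be totally symmetric of cardinality $k$. The following hold up to isomorphism.
\begin{enumerate}
\item If $k=n+1$, then $\A$ is a noncommutative simplex construction, or else $n=4$ and $\A$ is a $\widetilde\Sigma_5$ construction.
\item If $\A$ is commutative and $k=n$, then $\A$ is a standard, simplex, or dual simplex construction, or else $n=4$ and $\A$ is a sporadic construction.
\end{enumerate}
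\end{maintheorem}

This wording differs in two places from the arXiv version of \cite{CS}. There the exception in (1) is misprinted as $n=5$; it has $k=5$ and $n=4$. Also, the simplex construction and its dual both occur in the proof there, but share one name in the statement.

Following \cite{CS}, call $\A$ \emph{irreducible} if, for every realization map $\rho$, the only subspaces preserved by all $A_i$ and all $\rho(\sigma)$ are $0$ and $V$. A \emph{weight} is a function $\vec\lambda:[k]\to\C$. Take a vector space with one basis vector $v_f$ for each of the distinct functions $f=\vec\lambda\circ\sigma$, $\sigma\in\Sigma_k$, and let $\A(\vec\lambda)$ consist of the operators $A_iv_f=f(i)v_f$.

\begin{maintheorem}\label{thm:C}
Every irreducible commutative totally symmetric set of cardinality $k$ in $\End(\C^n)$ is isomorphic to some $\A(\vec\lambda)$. In particular $n=\binom{k}{k_1,\dots,k_m}$, where $k_1,\dots,k_m$ are the sizes of the level sets of $\vec\lambda$.
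\end{maintheorem}

Our method is to decompose $V$ under the group $G\le\GL(V)$ that permutes $\A$ by conjugation. We show in Theorem \ref{thm:key} that
\begin{equation}\label{eq:intro}
k\ \le\ 2+\sum_S(\dim S-1),
\end{equation}
where $S$ runs over the composition factors of the $G$-module $V$, \emph{each isomorphism class being counted once}. Counted in this way, the sum must drop when $G$ is replaced by the stabilizer of $A_1$, provided $k\ge3$: by Schur's lemma, either a factor breaks up or two factors of dimension greater than one become isomorphic. Theorem \ref{thm:A} follows at once. In the setting of Theorem \ref{thm:B}, the inequality leaves room for at most two composition factors, and the classification reduces to a little linear algebra.

\para{History and context} In \cite{CS}, Theorems \ref{thm:A} and \ref{thm:B} are obtained from a simultaneous induction on five statements about sets of matrices and arrangements of subspaces. That argument involves a case analysis of Jordan filtrations and a computer-assisted study of planes in $\C^4$, and the bounds depend on the classification in lower dimensions. Theorem \ref{thm:C} is obtained there from a theory of induced totally symmetric sets. The survey of Caplinger--Margalit \cite[Section 3]{CM} sketches the same induction, taking the result on arrangements as given. We know of no other proof.

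The proofs below need no theory of arrangements, no Jordan forms and no machine computation. Besides linear algebra, Theorem \ref{thm:A} uses only Schur's lemma and the Jordan--H\"older theorem. Theorem \ref{thm:B} uses one more textbook fact, on Clifford algebras, to identify the exception in (1). Nothing is assumed about the degrees of linear or projective representations of $\Sigma_k$. This matters because \cite{CS} applies these theorems to bound the degrees of representations of $\Sigma_k$.

Several ingredients are borrowed. The first assertion of Lemma \ref{lem:relations} is the ``collision implies collapse'' principle of \cite[Lemma 2.1]{KM}, whose likeness to Schur's lemma is discussed in \cite{CM}. Restriction to a point stabilizer is used throughout \cite{CS}, and is a classical way to bound degrees of representations of symmetric groups; see e.g.\ \cite{James}. The examples come from \cite{CS}. So do the use of joint eigenspaces in Theorem \ref{thm:C}, and the normalization $X_1=I$ and the comparison of determinants in Proposition \ref{prop:comm}. The new ingredient is the inequality \eqref{eq:intro}.

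\para{Organization} Section \ref{sec:basic} contains three elementary lemmas. Theorem \ref{thm:A} is proved in Section \ref{sec:bounds} and Theorem \ref{thm:C} in Section \ref{sec:irred}. Section \ref{sec:examples} describes the extremal examples, and Section \ref{sec:max} proves Theorem \ref{thm:B}.

\section{Basic notions}\label{sec:basic}

We first extend total symmetry to maps between two different spaces, so that it passes to blocks of a matrix. We then record what commutativity adds.

\subsection{Totally symmetric families}
A \emph{$G$-module} is a finite-dimensional complex representation of a group $G$. The group may be infinite, and modules need not be semisimple. Irreducible modules will be called \emph{simple}.

\begin{definition}[Totally symmetric family]
Let $G$ act on $[k]$ through a surjection $G\to\Sigma_k$, and let $U,U'$ be $G$-modules. Linear maps $X_1,\dots,X_k:U\to U'$ form a \emph{totally symmetric family} for $G$, or just a \emph{family}, if
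\[
gX_ig^{-1}=X_{g(i)}\qquad(g\in G,\ i\in[k]).
\]
The family is \emph{degenerate} if $X_1=\dots=X_k$.
\end{definition}

Write $G_1\le G$ for the stabilizer of $1$. For any family, $\sum_iX_i$ is a $G$-homomorphism, $X_1$ is a $G_1$-homomorphism, and $X_2,\dots,X_k$ is a family for $G_1$. We regard a totally symmetric set $\A\subset\End(V)$ as a family for
\[
G=\{g\in\GL(V)\mid g\A g^{-1}=\A\}.
\]

\begin{lemma}\label{lem:relations}
The members of a nondegenerate family $X_1,\dots,X_k:U\to U'$ are distinct, and in any linear relation among them all coefficients are equal. In particular, $\dim\Hom(U,U')\ge k-1$.
\end{lemma}

\begin{proof}
As $G$ is $2$-transitive on $[k]$, if two members agree then all do. Given a relation $\sum_l c_lX_l=0$, conjugate it by an element inducing the transposition $(i\,j)$ and subtract. This gives $(c_i-c_j)(X_i-X_j)=0$, so $c_i=c_j$.
\end{proof}

\begin{lemma}[Passing to composition factors]\label{lem:factors}
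If there is a nondegenerate family $U\to U'$, then there is one from a composition factor of $U$ to a composition factor of $U'$.
\end{lemma}

\begin{proof}
Subtracting the average $\frac1k\sum_iX_i$ from each member, we obtain a nonzero family with sum zero. Conversely, any such family is nondegenerate. If $U$ has a submodule $0\ne W\ne U$, then the maps either restrict to a nonzero family on $W$ or factor through $U/W$. If $U'$ has a submodule $0\ne W'\ne U'$, then the maps either induce a nonzero family into $U'/W'$ or take values in $W'$. In each case we get a nonzero family with sum zero between smaller modules. Repeat until both are simple.
\end{proof}

\subsection{Weight spaces}
Given a family $A_1,\dots,A_k\in\End(V)$ and a weight $f$, let
\[
E_f=\bigcap_{i}\ker(A_i-f(i)I).
\]
These joint eigenspaces are linearly independent, and if the $A_i$ commute then some $E_f$ is nonzero. From $A_{g(i)}g=gA_i$ we get
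\begin{equation}\label{eq:weights}
gE_f=E_{f\circ g^{-1}}\qquad(g\in G).
\end{equation}

\begin{example}[The standard construction]\label{ex:standard}
Fix $\lambda\ne\nu$. For $i\in[n]$, let $A_i$ be the diagonal $n\times n$ matrix with $\nu$ in position $i$ and $\lambda$ in the other positions. Permutation matrices give a realization map.
\end{example}

\begin{lemma}\label{lem:comm}
For a family of commuting endomorphisms $A_1,\dots,A_k$ of $V\ne0$, at least one of the following holds.
\begin{enumerate}
\item[(a)] For some $\nu\in\C$, the space $\bigcap_i\ker(A_i-\nu I)$ is a nonzero $G$-submodule.
\item[(b)] $\dim V\ge k$, with equality only if the family is isomorphic to a standard construction.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f$ with $E_f\ne0$. If $f$ is constant, then \eqref{eq:weights} gives (a). Otherwise $f$ has level sets of sizes $k_1,\dots,k_m$ with $m\ge2$, and \eqref{eq:weights} gives
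\[
\dim V\ \ge\ \binom{k}{k_1,\dots,k_m}\ \ge\ \binom{k}{k_1}\ \ge\ k.
\]
If $\dim V=k$, then $m=2$, the level sets have sizes $1$ and $k-1$, and $V$ is the direct sum of the $k$ lines $E_{f\circ\sigma}$. This is a standard construction.
\end{proof}

\section{Bounds for totally symmetric sets}\label{sec:bounds}

We now prove the inequality \eqref{eq:intro} and deduce Theorem \ref{thm:A}.

\begin{definition}[Excess]
Let $S_1,\dots,S_m$ represent the distinct isomorphism classes of composition factors of a $G$-module $V$. The \emph{excess} of $V$ is
\[
e_G(V)=\sum_{j=1}^m(\dim S_j-1).
\]
\end{definition}

If $V$ has composition length at least $s$, then
\begin{equation}\label{eq:length}
e_G(V)\le\dim V-s.
\end{equation}

\begin{theorem}\label{thm:key}
If $A_1,\dots,A_k\in\End(V)$ is a nondegenerate family for $G$, then $k\le e_G(V)+2$.
\end{theorem}

\begin{proof}
We induct on $k$; for $k\le2$ there is nothing to prove. Let $k\ge3$. By Lemma \ref{lem:relations}, $A_2,\dots,A_k$ is a nondegenerate family for $G_1$, so $k-1\le e_{G_1}(V)+2$. It therefore suffices to show that one of the inequalities
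\[
e_{G_1}(V)\ \le\ \sum_je_{G_1}(S_j)\ \le\ \sum_j(\dim S_j-1)\ =\ e_G(V)
\]
is strict. Suppose not. Equality in the second says that every $S_j$ is simple as a $G_1$-module. Equality in the first then says that no two of the $S_j$ of dimension greater than $1$ are isomorphic as $G_1$-modules.

By Lemma \ref{lem:factors}, there is a nondegenerate family $X_1,\dots,X_k:S_a\to S_b$ for some $a,b$. The map $X_1$ is a nonzero homomorphism of simple $G_1$-modules, hence an isomorphism. Since $\dim\Hom(S_a,S_b)\ge k-1\ge2$, these modules have dimension greater than $1$, and so $a=b$. By Schur's lemma $X_1$ is a scalar. Its conjugates $X_i$ are then all equal to it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume $k\ge2$. Theorem \ref{thm:key} and \eqref{eq:length} give $k\le n+1$, and they give $k\le n$ if the $G$-module $V=\C^n$ is not simple. If $\A$ is commutative, apply Lemma \ref{lem:comm}. In case (a) the submodule is proper, because the $A_i$ are distinct, so $V$ is not simple. In case (b) we have $k\le n$ directly.
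\end{proof}

\section{Classification of irreducible totally symmetric sets}\label{sec:irred}

Theorem \ref{thm:C} needs only the formula \eqref{eq:weights} and the freedom to choose the realization map.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose a weight $\vec\lambda$ with $E_{\vec\lambda}\ne0$, and let $O=\{\vec\lambda\circ\sigma\mid\sigma\in\Sigma_k\}$. By \eqref{eq:weights}, the spaces $E_f$ for $f\in O$ have a common dimension $d$, and their direct sum is preserved by $G$. It is also preserved by $\A$, so it equals $V$.

Choose a basis $v_{f,1},\dots,v_{f,d}$ of each $E_f$. Then $\rho(\sigma)v_{f,j}=v_{f\circ\sigma^{-1},j}$ defines a realization map. The span of the vectors $v_{f,1}$ is preserved by $\A$ and by this $\rho$, so $d=1$. Hence $\A\cong\A(\vec\lambda)$ and $n=|O|=\binom{k}{k_1,\dots,k_m}$.
\end{proof}

\section{Constructions of maximal totally symmetric sets}\label{sec:examples}

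Here we describe the remaining sets named in Theorem \ref{thm:B}. Let $L_k$ be the $(k-1)$-dimensional space spanned by vectors $v_1,\dots,v_k$ subject to the single relation $\sum_iv_i=0$. The group $\Sigma_k$ acts on $L_k$ by permuting the $v_i$, and this action makes the first two examples totally symmetric.

\begin{example}[The (dual) simplex construction]\label{ex:simplex}
Let $n\ge2$ and $\nu\in\C$. The \emph{simplex construction} consists of the $n$ commuting endomorphisms
\[
A_i=\begin{pmatrix}\nu I&v_i\\0&\nu\end{pmatrix}
\]
of $L_n\oplus\C$. The \emph{dual simplex construction} consists of their transposes.
\end{example}

\begin{example}[The noncommutative simplex construction]\label{ex:nc}
Let $n\ge2$ and $\lambda\ne\mu$. Define $\alpha_i\in L_{n+1}^*$ by $\alpha_i(v_i)=n$ and $\alpha_i(v_j)=-1$ for $j\ne i$. The \emph{noncommutative simplex construction} consists of the $n+1$ endomorphisms
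\[
A_i(v)=\mu v+\tfrac{\lambda-\mu}{n}\,\alpha_i(v)\,v_i
\]
of $L_{n+1}$. Thus $A_i$ acts by $\lambda$ on $\C v_i$ and by $\mu$ on $\ker\alpha_i$.
\end{example}

\begin{example}[The $\widetilde\Sigma_5$ construction]\label{ex:spin}
Consider the following equations for $\Gamma_1,\dots,\Gamma_5\in\End(\C^4)$:
\begin{equation}\label{eq:clifford}
\sum_i\Gamma_i=0,\qquad\Gamma_i^2=I,\qquad\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=-\tfrac12I\quad(i\ne j).
\end{equation}
They say that $v_i\mapsto\Gamma_i$ makes $\C^4$ a module over the Clifford algebra of $L_5$, for the nondegenerate form with $(v_i,v_i)=1$ and $(v_i,v_j)=-\frac14$. The Clifford algebra of a nondegenerate form on a four-dimensional complex space is isomorphic to the algebra of $4\times4$ matrices \cite[Lemma 20.9]{FH}, which has exactly one four-dimensional module up to isomorphism. So \eqref{eq:clifford} has a solution, unique up to simultaneous conjugation. Permuting a solution gives another solution, so $\{\Gamma_i\}$ is totally symmetric. The \emph{$\widetilde\Sigma_5$ construction} is $\{aI+b\Gamma_i\}$, for $a,b\in\C$ with $b\ne0$.
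\end{example}

Models of this kind for the spin representations of $\Sigma_k$ go back to Schur \cite{Schur}. Fickus, Gomez-Leos and Iverson \cite{FGI} use similar simplices of matrices to build totally symmetric arrangements of subspaces.

\begin{example}[The sporadic construction]\label{ex:sporadic}
Let $\lambda,\mu$ be the roots of $3x^2+2x+3$. Let $X_1=I\in\End(\C^2)$, and let $X_2,X_3,X_4$ be the noncommutative simplex construction with $n=2$ and eigenvalues $\lambda,\mu$. (The order of the roots is immaterial, since a quarter turn of the plane $L_3$ exchanges the two eigenlines of each of $X_2,X_3,X_4$.) For $\nu\in\C$, the \emph{sporadic construction} consists of the four commuting matrices
\[
A_i=\begin{pmatrix}\nu I&X_i\\0&\nu I\end{pmatrix}.
\]
Their total symmetry is not needed for Theorem \ref{thm:B}; we deduce it in Remark \ref{rem:final}.
\end{example}

\section{Classification of maximal totally symmetric sets}\label{sec:max}

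The two parts of Theorem \ref{thm:B} are Propositions \ref{prop:nc} and \ref{prop:comm}. Both exceptions come from the second alternative in the following consequence of Theorem \ref{thm:key}.

\begin{lemma}\label{lem:blocks}
Let $X_1,\dots,X_k:U\to U'$ be a nondegenerate family with $\dim U+\dim U'=k$. Then either one of $U,U'$ has dimension $1$, or both have dimension $2$ and the $X_i$ are invertible.
\end{lemma}

\begin{proof}
Suppose both dimensions are at least $2$, and let $r\ge1$ be the rank of $X_1$. The $G_1$-modules $\ker X_1$, $\im X_1$ and $\coker X_1$ have total dimension $k-r$, and every $G_1$-composition factor of $U\oplus U'$ occurs in one of them. If $s$ of the three are nonzero, it follows that $e_{G_1}(U\oplus U')\le k-r-s$. Apply Theorem \ref{thm:key} to $X_2,\dots,X_k$, viewed as endomorphisms of $U\oplus U'$ vanishing on $U'$. We get $k-1\le k-r-s+2$, that is, $r+s\le3$. If $r=1$ then $s=3$, which is impossible. So $r=2$ and $s=1$, as required.
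\end{proof}

\subsection{The noncommutative case}

\begin{proposition}\label{prop:nc}
Let $\A\subset\End(V)$ be totally symmetric of cardinality $n+1$, where $n=\dim V$. Then $\A$ is isomorphic to a noncommutative simplex construction, or else $n=4$ and $\A$ is isomorphic to a $\widetilde\Sigma_5$ construction.
\end{proposition}

\begin{proof}
The $A_i$ are distinct and conjugate, so they are not scalars and $n\ge2$. By Theorem \ref{thm:key} and \eqref{eq:length}, $V$ is a simple $G$-module. Hence $\sum_iA_i$ is a scalar.

\para{Case 1: $A_1-\mu I$ has rank one for some $\mu$} Write $A_i(v)=\mu v+\beta_i(v)v_i$ with $v_i\in V$ and $\beta_i\in V^*$ nonzero. The lines $\C v_i$ are permuted by $G$, so they span $V$. Thus the $n+1$ vectors $v_i$ satisfy exactly one nontrivial linear relation up to scale. Its support is $G$-invariant, hence all of $[n+1]$. After rescaling the $v_i$ and $\beta_i$ the relation reads $\sum_iv_i=0$, which identifies $V$ with $L_{n+1}$.

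The number $t=\beta_i(v_i)=\tr(A_i-\mu I)$ does not depend on $i$, and taking traces shows that $\sum_i(A_i-\mu I)=cI$ with $c=(n+1)t/n$. Evaluating at $v_j$ gives
\[
(t-c)v_j+\sum_{i\ne j}\beta_i(v_j)v_i=0.
\]
All coefficients here must be equal, so $\beta_i(v_j)=t-c=-t/n$ for $i\ne j$. Thus $\beta_i=\frac tn\alpha_i$ and $t\neq 0$. This is Example \ref{ex:nc} with $\lambda=\mu+t$.

\para{Case 2: $A_1-\mu I$ has rank at least two for every $\mu$} Subtracting a scalar from each $A_i$, assume that $\sum_iA_i=0$, and hence $\tr A_1=0$. Let $\mu$ be an eigenvalue of $A_1$, and consider the nonzero $G_1$-submodules
\[
K=\ker(A_1-\mu I),\qquad R=\im(A_1-\mu I)\cong V/K.
\]
Theorem \ref{thm:key}, applied to $A_2,\dots,A_{n+1}$, gives $e_{G_1}(V)\ge n-2$. By \eqref{eq:length}, $K$ and $R$ are simple. They are not isomorphic, since otherwise $e_{G_1}(V)=n-\dim R-1\le n-3$. Therefore $V=K\oplus R$, and $A_1$ acts on $R$ by a scalar $\lambda\ne\mu$. As $\dim K$ is the rank of $A_1-\lambda I$, both $K$ and $R$ have dimension at least $2$, and so at most $n-2$.

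For $i\ge2$, write
\[
A_i=\begin{pmatrix}P_i&X_i\\Y_i&Q_i\end{pmatrix}
\]
with respect to $K\oplus R$. Each of the four blocks forms a family of $n$ maps for $G_1$. By Theorem \ref{thm:A}, the families $(P_i)$ and $(Q_i)$ are degenerate. So one of $(X_i)$, $(Y_i)$ is nondegenerate, and Lemma \ref{lem:blocks} gives $\dim K=\dim R=2$. Thus $n=4$, and $\lambda=-\mu\ne0$ because $\tr A_1=0$.

Divide all the $A_i$ by $\mu$. Then $A_1=I\oplus(-I)$, and $\sum_iA_i=0$ gives $P_i=-\frac14I$ and $Q_i=\frac14I$. Hence $A_1^2=I$ and $A_1A_i+A_iA_1=-\frac12I$ for $i\ge2$. By total symmetry the $A_i$ satisfy all of \eqref{eq:clifford}, so the original set is as in Example \ref{ex:spin}.
\end{proof}

\subsection{The commutative case}

\begin{proposition}\label{prop:comm}
Let $\A\subset\End(V)$ be commutative and totally symmetric of cardinality $n=\dim V$. Then $\A$ is isomorphic to a standard, simplex, or dual simplex construction, or else $n=4$ and $\A$ is isomorphic to a sporadic construction.
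\end{proposition}

\begin{proof}
Suppose $\A$ is not standard; in particular $n\ge2$. By Lemma \ref{lem:comm}, some $W=\bigcap_i\ker(A_i-\nu I)$ is a nonzero submodule, and it is proper because the $A_i$ are distinct. Theorem \ref{thm:key} gives $e_G(V)\ge n-2$, so $W$ and $V/W$ are simple. Since $\dim(V/W)<n$, the family induced on $V/W$ falls under Lemma \ref{lem:comm}(a), so all $A_i$ act on $V/W$ by one scalar $\nu'$. Choosing a linear complement to $W$, we have
\[
A_i=\begin{pmatrix}\nu I&X_i\\0&\nu'I\end{pmatrix}
\]
with the $X_i$ distinct. The equation $A_1A_2=A_2A_1$ reads $(\nu-\nu')(X_1-X_2)=0$, so $\nu'=\nu$. Thus $X_i:V/W\to W$ is the map induced by $A_i-\nu I$, and these maps form a nondegenerate family to which Lemma \ref{lem:blocks} applies.

Suppose first that $V/W$ or $W$ has dimension $1$. Then the $n$ maps $X_i$ lie in a space of dimension $n-1$. By Lemma \ref{lem:relations} they satisfy $\sum_iX_i=0$ and, up to scale, no other relation. So $\A$ is a simplex construction if $\dim(V/W)=1$, and a dual simplex construction if $\dim W=1$.

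Otherwise $n=4$, both modules have dimension $2$, and the $X_i$ are invertible. Since $e_G(V)\ge2$, the simple modules $V/W$ and $W$ are not isomorphic, and so $\sum_iX_i=0$. Identify them by the $G_1$-isomorphism $X_1$, so that $X_1=I$. Then $\{X_2,X_3,X_4\}\subset\End(W)$ is totally symmetric. By Proposition \ref{prop:nc} it is a noncommutative simplex construction, say with eigenvalues $\lambda,\mu$. Taking the trace of $\sum_iX_i=0$ gives
\[
2+3(\lambda+\mu)=0.
\]
An element of $G$ inducing $(1\,2)$ acts on $\Hom(V/W,W)$ by a map $X\mapsto PXQ^{-1}$. It fixes the invertible map $X_3$, so $\det P=\det Q$, and therefore
\[
\lambda\mu=\det X_2=\det X_1=1.
\]
Hence $\lambda,\mu$ are the roots of $3x^2+2x+3$, as in Example \ref{ex:sporadic}.
\end{proof}

\begin{remark}[The two exceptions]\label{rem:final}
In \cite{CS}, the $\widetilde\Sigma_5$ construction is defined using the basic spin representation of $\Sigma_5$. It is a totally symmetric set of five $4\times4$ matrices, each with two eigenspaces of dimension $2$, so by Proposition \ref{prop:nc} it agrees with Example \ref{ex:spin}.

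This example also shows that the sporadic construction is totally symmetric. Applied to $\{\Gamma_i\}$, Case 2 of Proposition \ref{prop:nc} produces a nondegenerate family of four invertible $2\times2$ blocks $Z_i$. The matrices $\left(\begin{smallmatrix}\nu I&Z_i\\0&\nu I\end{smallmatrix}\right)$ then form a commutative totally symmetric set. Each differs from $\nu I$ by a nilpotent matrix of rank $2$, so by Proposition \ref{prop:comm} this set is the sporadic construction.
\end{remark}

\end{document}
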